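# The optimal trade-off between false positives and prediction error in sparse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Geer, Bühlmann and Zhou bounded the errors and false positives of the thresholded and the adaptive Lasso. Their prediction bounds contain the largest sparse eigenvalue, which can be as large as the sparsity $s$. Under the same assumptions, we remove this factor by rounding the Lasso at random, for any prescribed expected number $k$ of false positives. The new prediction bound is optimal in their framework: among all estimators if $k\le s/2$, and among polynomial-time estimators for larger fixed $k/s$, unless NP = RP. We also determine the minimax prediction risk with $k$ false positives, including under Gaussian noise. Finally, we show that the adaptive Lasso matches thresholding when $k\asymp s$ and can be strictly worse when $k\ll s$.

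## 1. Setting and previous results

We observe $Y=f^0+\epsilon\in\mathbb R^n$ and a fixed $n\times p$ design $X$. Write $\langle f,g\rangle=f^\top g/n$, $\|f\|^2=\langle f,f\rangle$ and $\Sigma=X^\top X/n$. The columns satisfy $\|X_j\|=1$. Norms with a subscript are the usual $\ell_q$ norms. The constants $C,c>0$, and those hidden in $\lesssim$, $\gtrsim$ and $\asymp$, are universal.

The Lasso and the usual noise event are
$$\hat\beta\in\arg\min_x\ \|Y-Xx\|^2+\lambda\|x\|_1,\qquad \mathcal T=\{\epsilon:\max_j|\langle\epsilon,X_j\rangle|\le\lambda/4\}.$$
For Gaussian noise, $\mathcal T$ has high probability for a suitable $\lambda\asymp\sigma\sqrt{\log p/n}$.

**Assumption A.** The target $b\in\mathbb R^p$ is supported in a set $S$ of size $s\ge1$. For some $\phi\in(0,1]$,
$$\|Xv\|\ge\phi\|v_N\|_2\quad\text{whenever } N\supseteq S,\ |N|\le2s,\ \|v_{N^c}\|_1\le6\sqrt{|N|}\,\|v_N\|_2, \tag{RE}$$
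and $\|Xb-f^0\|^2\le R:=\lambda^2s/\phi^2$.

This is the setting of [GBZ], with $b$ their oracle $b^0$. The model may be misspecified, and there is no lower bound on the nonzero coefficients. Their bias condition implies ours after $\phi$ is decreased by a constant factor.

The best constant in (RE) is their $\phi_{\min}(6,S,2s)$. It equals their $\phi(6,S,2s)$, in which $N\setminus S$ must index the largest entries of $v_{S^c}$. Indeed, passing to such a set can only increase $\|v_N\|_2$ and decrease $\|v_{N^c}\|_1$.

Put
$$\tau=\lambda/\phi^2,\qquad h=18\tau,\qquad \mathrm{FP}(x)=|\operatorname{supp}x\setminus\operatorname{supp}b|.$$
Let $\Lambda^2\in[1,s]$ be the largest eigenvalue of any $s\times s$ principal submatrix of $\Sigma$. Let $\phi_{\rm sp}^2\in[\phi^2,1]$ be the smallest eigenvalue of $\Sigma_{NN}$ over $N\supseteq S$ with $|N|\le2s$. For columns with common correlation $1/2$, one has $\phi\asymp1$ but $\Lambda^2\asymp s$.

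**The bounds of [GBZ].** Theorem 3.2 and Corollary 3.1 of [GBZ] give the following on $\mathcal T$. For $k\le s$, the thresholded Lasso with refitting can be tuned to have at most $k$ false positives and
$$\text{prediction error}\lesssim\Lambda^2\tau^2\frac{s^2}k,\qquad \ell_q\text{-error}\lesssim\frac{\Lambda}{\phi_{\rm sp}}\,\tau s^{1/q}\sqrt{\frac sk}\quad(q=1,2). \tag{1}$$
The adaptive Lasso is
$$\check\beta\in\arg\min_x\ \|Y-Xx\|^2+\nu\sum_j|x_j|/|\hat\beta_j|,$$
with $x_j=0$ where $\hat\beta_j=0$. It attains prediction error $O(\Lambda^2\tau^2s)$, but with the larger bound $O(\Lambda^2s/\phi^2)$ on false positives. The authors leave open whether these bounds are tight.

**Other work.**

- The analyses of the thresholded Lasso by Zhang, Wainwright and Jordan [ZWJ] and by Zhou [Z] also use an upper sparse eigenvalue.
- Some results avoid $\Lambda$ but allow larger models. Under Gaussian noise, Bellec and Zhang [BZ] bound the expected size of the Lasso model by $s\log(ep/s)$ times a function of the restricted eigenvalue. The worst-case guarantees for the greedy methods of Zhang [Zh] and Axiotis and Sviridenko [AS] allow at least order $s/\phi_-^2$ variables, where $\phi_-^2$ is a minimal sparse eigenvalue at that larger sparsity. These results do not reach $k\ll s$.
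- Song and Cheng [SC] found the minimax price of few false positives for the sequence model and for Gaussian random design. There the price is logarithmic. Chen, Li, Tian and Zhu [CLTZ] showed that exact selection becomes harder when signal and noise may depend on the design.
- Computational hardness is known for exactly $s$-sparse outputs [ZWJ] and for larger supports without eigenvalue conditions [FKT]. Under the Small-Set Expansion Hypothesis it is known in terms of the condition number [LMW]. These results do not give the best error as a function of $k$.

## 2. New results

### 2.1 An estimator that needs no upper eigenvalue

Let $a\in\mathbb R^p$, and let $\pi_j\in(0,1]$ for $j\in\operatorname{supp}a$. The *rounding* $\tilde a$ has independent coordinates, equal to $a_j/\pi_j$ with probability $\pi_j$ and to $0$ otherwise. Zero coordinates stay zero.

The rounding errors are independent and centred, and $\Sigma_{jj}=1$. Hence
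$$\mathbb E\|X(\tilde a-a)\|^2=\mathbb E\|\tilde a-a\|_2^2=V:=\sum_ja_j^2(1/\pi_j-1). \tag{2}$$
Also $\mathbb E\|\tilde a-a\|_1=V_1:=2\sum_j|a_j|(1-\pi_j)$.

This is a form of Maurey's method [P], which was used to sparsify predictors in [SSZ]. Mixed linear and quadratic probabilities, like those below, occur in matrix sparsification [KDM].

**The estimator.** Given $k>0$, round $a=\hat\beta$ with
$$\pi_j=\min\Big\{1,\ \frac k{4s}\Big(\frac{|\hat\beta_j|}h+\frac{\hat\beta_j^2}{h^2}\Big)\Big\}.$$
Let $\tilde\beta$ be the first of a sequence of independent draws that satisfies
$$\|X(\tilde\beta-\hat\beta)\|^2+\|\tilde\beta-\hat\beta\|_2^2\le8V,\qquad\|\tilde\beta-\hat\beta\|_1\le4V_1. \tag{3}$$
The tuning uses only $h$ and the ratio $k/s$.

**Theorem 1.** *Suppose Assumption A holds and $\epsilon\in\mathcal T$. For every $k>0$, the expected number of draws is at most $2$. Over the randomization,*
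$$\mathbb E\,\mathrm{FP}(\tilde\beta)\le k,\qquad\mathbb P(\mathrm{FP}(\tilde\beta)>k)\le2e^{-k/6}.$$
*With probability one, for $q=1,2$,*
$$\|X\tilde\beta-f^0\|^2\lesssim\frac{\lambda^2s}{\phi^2}+\frac{\lambda^2s^2}{k\phi^4},\qquad\|\tilde\beta-b\|_q\lesssim\frac{\lambda s^{1/q}}{\phi^2}\sqrt{1+\frac sk}. \tag{4}$$
*If $k\ge4s$, there is also a deterministic polynomial-time estimator that satisfies (4) and has at most $k$ nonzero coordinates.*

Compared with (1), this removes $\Lambda^2$ from the prediction error and $\Lambda/\phi_{\rm sp}$ from both estimation errors.

### 2.2 Optimality

Let $\mathcal X$ be the class of $n\times p$ designs with unit columns that satisfy (RE) for every $S$ of size $s$. Suppose $f^0=Xb$ with $\|b\|_0\le s$. We consider two noise models, each with a base rate $R_*$:

- **(G)** $\epsilon\sim N(0,\sigma^2I)$, with $R_*=\sigma^2s\log p/n$.
- **(T)** $\epsilon$ is an arbitrary element of $\mathcal T$, with $R_*=\lambda^2s/\phi^2$.

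Model (T) is the framework of [GBZ] and of Theorem 1. Define
$$\mathcal R(k)=\sup_{X\in\mathcal X}\ \inf_{\tilde\beta}\ \sup\ \mathbb E\|X(\tilde\beta-b)\|^2 .$$
The inner supremum is over $b$, and in model (T) also over $\epsilon$. The infimum is over all randomized estimators with $\mathbb E\,\mathrm{FP}\le k$ in all these cases.

**Theorem 2.** *Let $s,k\ge1$ be integers and $0<\phi\le1/4$. If $p\ge Cs^4$ and $n\ge Cs^4\log^3p$, then in both models*
$$\mathcal R(k)\asymp R_*\Big(1+\frac{(s/k-1)_+}{\phi^2}\Big).$$
*The upper bound holds for all $n$ and all $p\ge2s$.*

Thus the price of few false positives is polynomial over this class, even for Gaussian noise. In model (T), the prediction bound (4) is minimax for $k\le s/2$ and for $k\ge s/\phi^2$. In between, the obstacle is computational.

**Theorem 3.** *Fix a rational $\phi\in(0,1/2]$ and an integer $K\ge1$. Consider rational inputs $(X,Y,\lambda,s)$ with unit columns, $\Sigma\succeq\phi^2I$ and $Y=Xb+\epsilon$, where $\|b\|_0\le s$ and $\epsilon\in\mathcal T$. Unless NP = RP, no randomized polynomial-time algorithm achieves, on all such inputs,*
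$$\mathbb E\,\mathrm{FP}(\tilde\beta)\le Ks\quad\text{and}\quad\mathbb E\|X(\tilde\beta-b)\|^2\le10^{-5}\,\frac{\lambda^2s}{K\phi^4}.$$

So unless NP = RP, both terms of the prediction bound (4) are necessary for polynomial-time guarantees on $\mathcal T$, at every fixed ratio $k/s$.

### 2.3 The two original estimators

**Theorem 4.** *Suppose Assumption A holds and $\epsilon\in\mathcal T$. Let $0<k\le s$ and $\nu=400\Lambda^2h^2(s/k)^2$. Then the adaptive Lasso satisfies $\mathrm{FP}(\check\beta)\le k$ and*
$$\|X\check\beta-f^0\|^2\lesssim\Lambda^2\tau^2\frac{s^3}{k^2},\qquad\|\check\beta-b\|_q\lesssim\frac\Lambda{\phi_{\rm sp}}\,\tau s^{1/q}\,\frac sk\quad(q=1,2).$$

At $k=s$ these are exactly the thresholding bounds (1). The false-positive bound of [GBZ] drops from $O(\Lambda^2s/\phi^2)$ to $s$, with the same order of prediction error.

**Theorem 5.** *Let $s\ge4$ and $1\le k\le4s$ be integers, and let $0<\phi\le10^{-3}$ and $1\le L\le s/4$. There is a design with $\Sigma\succeq\phi^2I$ and $L\le\Lambda^2\le2L$ for which the following hold, with $f^0=Xb$.*

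*(a) There is an $s$-sparse $b$ such that, for every $\epsilon\in\mathcal T$, every thresholding of $\hat\beta$ that keeps at most $k$ false variables has prediction error at least $c\Lambda^2\tau^2s^2/k$, however it is refitted.*

*(b) Let $L=1$ and $\nu\ge4\tau^2$. There is an $s$-sparse $b$ such that, for every $\epsilon\in\mathcal T$, the adaptive Lasso has prediction error at least $\nu s/12$. If also $\nu\le c\tau^2(s/k)^2$, it has more than $k$ false positives.*

By (a), the gain in Theorem 1 is a difference between the estimators and not only between their analyses. It can be a factor of order $s$. The table gives the prediction error with $k\le s/2$ false positives, in units of $\lambda^2s/\phi^4$.

| Estimator | Upper bound | Matching lower bound |
|---|---|---|
| Adaptive Lasso | $\Lambda^2(s/k)^2$ (Theorem 4) | for bounded $\Lambda$ and $\nu\ge4\tau^2$ (Theorem 5b) |
| Thresholded Lasso | $\Lambda^2s/k$ ([GBZ]) | for every threshold (Theorem 5a) |
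| Rounded Lasso | $s/k$ (Theorem 1) | for every estimator in model (T) (Theorem 2) |

Part (b) also corrects the last bound of Theorem 3.3 in the July 2010 version of [GBZ]. For fixed eigenvalues, that bound reads $\mathrm{FP}=O(s\lambda^2/\nu)$, but its proof has an additional term $s$. Theorems 4 and 5 show that the true order for large $\nu$ is $s\lambda/\sqrt\nu$. Their Corollary 3.1 is unaffected.

**Limitations.** As in [GBZ], the tuning depends on $\phi$. Theorem 3 concerns model (T) only. Under Gaussian noise and for $k\le s/2$, the rate (4) exceeds the minimax rate by a factor $\phi^{-2}$. We do not decide whether this factor can be removed in polynomial time.

## 3. Proof of Theorem 1

Let $N\supseteq S$ with $|N|\le2s$. Whether or not $v$ satisfies the cone condition in (RE),
$$\|v_N\|_2\le\frac{\|Xv\|}\phi+\frac{\|v_{N^c}\|_1}{6\sqrt{|N|}}. \tag{5}$$
The next lemma is standard [BRT, GBZ]. We prove it to fix the constants.

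**Lemma 6.** *On $\mathcal T$, we have $\|X\hat\beta-f^0\|^2\le7R$, $\|\hat\beta-b\|_1\le hs$ and $\|\hat\beta-b\|_2\le h\sqrt s$.*

*Proof.* Put $v=\hat\beta-b$ and write $\|X\hat\beta-f^0\|=x\sqrt R$. Comparing the objective at $\hat\beta$ and at $b$ gives
$$x^2R+\tfrac\lambda2\|v_{S^c}\|_1\le R+\tfrac{3\lambda}2\|v_S\|_1 .$$
Apply (5) with $N=S$, and use $\|Xv\|\le(x+1)\sqrt R$. This gives
$$x^2+\frac{\|v_{S^c}\|_1}{4\tau s}\le\frac52+\frac32x .$$
Hence $x\le5/2$, $\|v_{S^c}\|_1\le12.25\,\tau s$ and $\|Xv\|/\phi\le3.5\,\tau\sqrt s$.

Let $N$ consist of $S$ and the indices of the $s$ largest $|v_j|$ outside $S$ (all of them if there are fewer). By (5), $\|v_N\|_2\le5.6\,\tau\sqrt s$. Also $\|v_{N^c}\|_2\le\|v_{S^c}\|_1/\sqrt s$ and $\|v_S\|_1\le\sqrt s\|v_N\|_2$. Adding the parts proves the lemma. ∎

**The randomized estimator.** By (2) and Markov's inequality, a draw satisfies (3) with probability at least $1/2$. Conditioning on (3) therefore at most doubles the expectation of any nonnegative variable.

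Put $x_j=|\hat\beta_j|/h$. By Lemma 6, the sums of $x_j$ and of $x_j^2$ over $\{j:b_j=0\}$ are each at most $s$. So in a single draw, FP is a sum of independent Bernoulli variables with total mean at most $k/2$. In that draw,
$$\mathbb P(\mathrm{FP}>k)\le2^{-k}\,\mathbb E\,2^{\mathrm{FP}}\le2^{-k}e^{k/2}\le e^{-k/6}.$$
Both claims about false positives follow.

If $0<\pi_j<1$, then
$$\frac{\hat\beta_j^2}{\pi_j}=\frac{4sh^2}k\cdot\frac{x_j}{1+x_j}\le\frac{4sh^2}k\min(1,x_j).$$
Bound the minimum by $1$ on $S$ and by $x_j$ off $S$. This gives $V\le8h^2s^2/k$.

By Cauchy–Schwarz on $S$, we also have $V_1\le\sqrt{sV}+2\|\hat\beta_{S^c}\|_1\le hs(\sqrt{8s/k}+2)$. Now (3), Lemma 6 and the triangle inequality give (4).

**The deterministic estimator.** Let $k\ge4s$, $\delta=4hs/k\le h$ and $\pi_j=\min(1,|\hat\beta_j|/\delta)$. Then $\sum_j\pi_j\le s+hs/\delta\le k/2$.

Let $I=\{j:0<\pi_j<1\}$ and $M=\sum_{j\in I}\pi_j$. For $j\in I$, the rounded coordinate is $\tilde\beta_j=\delta\operatorname{sign}(\hat\beta_j)\xi_j$, with $\xi_j\sim\mathrm{Bernoulli}(\pi_j)$. By (2),
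$$\Psi=\|X(\tilde\beta-\hat\beta)\|^2+\delta^2\sum_{j\in I}\xi_j\qquad\text{satisfies}\qquad\mathbb E\Psi\le2\delta^2M.$$
This $\Psi$ is a known quadratic polynomial in the $\xi_j$, so its conditional expectations are explicit. Fix the $\xi_j$ one at a time, never increasing the conditional expectation. The result has $\Psi\le2\delta^2M$.

In particular $\sum_I\xi_j\le2M$, so the support has size at most $2\sum_j\pi_j\le k$. Moreover,
$$\|X(\tilde\beta-\hat\beta)\|^2\le\frac{16h^2s^2}k,\qquad\|\tilde\beta-\hat\beta\|_1\le3\delta M\le6hs,\qquad\|\tilde\beta-\hat\beta\|_2^2\le6\delta hs\le6h^2s .$$
With Lemma 6, these give (4). ∎

## 4. Proof of Theorem 2

### 4.1 Upper bound

Let $a$ minimize $\|Y-Xa\|$ over $s$-sparse vectors, and put $D=\|X(a-b)\|$. Then $D^2\le2\langle\epsilon,X(a-b)\rangle$, and (RE) gives $\|a-b\|_2\le D/\phi$.

In model (T), $D^2\le\frac\lambda2\sqrt{2s}\,D/\phi$, so $D^2\le R_*/2$.

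In model (G) we use the standard argument (cf. [RWY]). We have $D\le2\max_{|N|=2s}\|P_N\epsilon\|$, where $P_N$ projects onto the span of the columns in $N$. Since $\mathbb E\exp(n\|P_N\epsilon\|^2/(4\sigma^2))\le2^s$, Jensen's inequality gives
$$\mathbb ED^2\le16(\sigma^2/n)\log(p^{2s}2^s)\le48R_*.$$

So in both models $\mathbb ED^2\le48R_*$ and $\mathbb E\|a-b\|_2^2\le H:=48R_*/\phi^2$. If $k\ge s$, output $a$. Otherwise put $\eta=k/s$ and output a single rounding of $a$, with
$$\pi_j=\min\{1,\ \eta^2+\eta(1-\eta)s\,a_j^2/H\}.$$
Since $a$ is $s$-sparse, $\mathbb E\,\mathrm{FP}\le s\eta^2+\eta(1-\eta)s=k$.

If $\pi_j<1$, then $1-\pi_j\le1-\eta^2$, and
$$\eta(1-\eta)s\,a_j^2/H=\pi_j-\eta^2\le(1-\eta^2)\pi_j.$$
Summing over at most $s$ coordinates gives
$$V\le\frac{(1-\eta^2)^2H}{\eta(1-\eta)}\le4H(s/k-1).$$
The rounding is unbiased, so by (2) the risk is $\mathbb ED^2+\mathbb EV$. This proves the upper bound.

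### 4.2 A perturbation that cannot be detected

Fix a subspace $\mathcal U\subset\mathbb R^n$ of dimension $s^2$. Choose unit vectors $z_1,\dots,z_p\perp\mathcal U$ with
$$|\langle z_i,z_j\rangle|\le\mu:=\frac1{200s^2\log p}\qquad(i\ne j).$$
Random sign vectors in $\mathcal U^\perp$ have this property with positive probability. This follows from Hoeffding's inequality and a union bound, since $n\ge Cs^4\log^3p$. For every $y$,
$$\Big\|\sum_jy_jz_j\Big\|^2\ge\|y\|_2^2-\mu\|y\|_1^2. \tag{6}$$
Every $v$ with $\|v\|_2=1$ in a cone of (RE) satisfies
$$\|v\|_1\le7\sqrt{2s}\le10\sqrt s,\qquad\text{and so}\qquad\mu\|v\|_1^2\le1/2. \tag{7}$$

Put $\psi=2\phi\le1/2$. In both designs below, each column $X_j$ lies in $\mathcal U$ or in $\mathcal U+\psi z_j$. Set
$$\theta^2=\frac{\sigma^2\log p}{4n}\ \text{ in (G)},\qquad\theta=\frac\lambda{8\psi}\ \text{ in (T)}.$$
In both cases $s\theta^2\asymp R_*$.

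Let $J_1,\dots,J_r$, with $r\le s$, be disjoint index sets, each of size at least $m$. Draw $j_l\in J_l$ uniformly and independently, and put $W=\theta\sum_lz_{j_l}$. For a fixed vector $f$, we compare the experiment with mean $f$ and the experiment with random mean $f+W$.

In model (T) we use the noise $0$ in the first experiment and $-W$ in the second. This is allowed, because $|\langle W,X_j\rangle|\le\psi\theta(1+s\mu)\le\lambda/4$.

**Lemma 7.** *(a) If $m\ge p/s^2$, the two laws of $Y$ are within total variation distance $1/4$.*

*(b) If $m\ge p/(2s)$, then in the second experiment any guess of a given $j_l$ is correct with probability at most $1/(2s)$.*

*Proof.* In model (T), $Y=f$ always. So (a) is trivial, and a guess succeeds with probability at most $1/m\le1/(2s)$.

In model (G), part (a) is the usual second-moment argument for sparse mixtures, as in [CG]. Let $W'$ be an independent copy of $W$. Then $\langle W,W'\rangle\le\theta^2(\#\{l:j_l=j_l'\}+s^2\mu)$, so
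$$1+\chi^2=\mathbb Ee^{n\langle W,W'\rangle/\sigma^2}\le e^{1/800}(1+p^{1/4}/m)^s\le\exp(1/800+s^3p^{-3/4})\le5/4 .$$
The total variation distance is at most $\frac12\sqrt{\chi^2}\le1/4$.

For (b), condition on the other indices and on the randomness of the guess. Let $P_j$ be the law of $Y$ when $j_l=j$, and let $P_0$ be the law with the term $\theta z_{j_l}$ removed. Then $\int(dP_j/dP_0)^2\,dP_0=p^{1/4}$. The events $E_j$ that the guess equals $j$ are disjoint. Two applications of Cauchy–Schwarz give
$$\frac1{|J_l|}\sum_jP_j(E_j)\le\frac1{|J_l|}\sum_j\sqrt{p^{1/4}P_0(E_j)}\le\sqrt{p^{1/4}/m}\le\frac1{2s}.\qquad∎$$

### 4.3 First design: the base rate and the case $k>s/32$

Partition $\{1,\dots,p\}$ into sets $J_1,\dots,J_s$, each of size at least $p/(2s)$. Take orthonormal $u_1,\dots,u_s\in\mathcal U$, and put
$$X_j=\sqrt{1-\psi^2}\,u_l+\psi z_j\qquad(j\in J_l).$$
By (6) and (7), $\|Xv\|^2\ge\psi^2\|v\|_2^2/2$ on the cones. Hence $X\in\mathcal X$.

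Let $b$ equal $\theta/\psi$ at $j_1,\dots,j_s$ and $0$ elsewhere. Then $Xb=f+W$ for a fixed $f$.

Given an estimator $\tilde\beta$, let $b'$ be the possible value of $b$ for which $Xb'$ is closest to $X\tilde\beta$. Let $d$ count the $l$ for which $b'$ has the wrong index in $J_l$. Lemma 7(b) gives $\mathbb Ed\ge s/2$. By the triangle inequality and (6),
$$4\|X(\tilde\beta-b)\|^2\ge\|X(b'-b)\|^2\ge\theta^2(2d-4\mu d^2)\ge\theta^2d .$$
Hence $\mathcal R(k)\ge s\theta^2/8\gtrsim R_*$ for every $k$.

Now let $k<s$. If $\operatorname{supp}\tilde\beta$ meets $J_l$, then either it contains a false positive in $J_l$, or the intersection is exactly $\{j_l\}$. By Lemma 7(b), the expected number of sets it meets is at most $k+1/2$. So on average it misses at least $(s-k)/2$ sets.

Each missed set $J_l$ contributes $(1-\psi^2)\theta^2/\psi^2$ to the loss, in the direction $u_l$. Thus $\mathcal R(k)\gtrsim(s-k)\theta^2/\phi^2$. For $k>s/32$ this is $\gtrsim R_*(s/k-1)/\phi^2$.

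### 4.4 Second design: the case $k\le s/32$

We build groups of $4k$ true variables, any one of which can be replaced undetectably by other variables. An estimator must then discard a constant fraction of every group.

**The design.** Put
$$g=4k,\qquad d=\lfloor s/(2g)\rfloor,\qquad r=\lfloor s/2\rfloor,\qquad\rho=\frac1{40\sqrt s},\qquad\kappa^2=1-\rho^2-\psi^2\ge\frac12 .$$
Then $s/4\le dg\le s/2$ and $r\ge s/4$.

The first $dg$ columns are orthonormal vectors $X_j=u_j\in\mathcal U$. Split their indices into groups $G_1,\dots,G_d$ of size $g$, and put $\bar u_i=g^{-1/2}\sum_{j\in G_i}u_j$.

For each $i$, take unit vectors $w_{i1},\dots,w_{ir}\in\mathcal U$ with pairwise inner products $-1/(r-1)$. Their sum is zero. Place these $d$ families in mutually orthogonal subspaces, all orthogonal to the $u_j$.

Partition the remaining indices into $dr$ sets $J_{il}$, each of size at least $p/s^2$. Put
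$$X_j=\rho\,\bar u_i+\kappa\,w_{il}+\psi z_j\qquad(j\in J_{il}).$$

To check (RE), let $v=(x,y)$ be a unit vector in a cone, where $x$ holds the first $dg$ coordinates.

- If $\|x\|_2\ge1/2$, project onto the span of the $u_j$. By (7), $\|Xv\|\ge\|x\|_2-\rho\|y\|_1\ge1/4\ge\phi$.
- Otherwise, (6) and (7) give $\|Xv\|^2\ge\psi^2(3/4-1/2)=\phi^2$.

Hence $X\in\mathcal X$.

**Half of each group is discarded.** Let $t=r\rho\theta/(\psi\sqrt g)$, so that $t^2\gtrsim s\theta^2/(k\phi^2)$. Let $b^{(0)}$ equal $t$ on the first $dg$ coordinates and $0$ elsewhere.

For $1\le i\le d$, form $b^{(i)}$ from $b^{(0)}$ as follows. Set the coordinates in $G_i$ to zero, and put $\theta/\psi$ at one random index of each of $J_{i1},\dots,J_{ir}$. All these vectors are $s$-sparse. By the choice of $t$ and because $\sum_lw_{il}=0$,
$$Xb^{(i)}=Xb^{(0)}+W .$$

Let $N_i=|G_i\cap\operatorname{supp}\tilde\beta|\le g$. Under $b^{(i)}$ these selections are all false, so $\mathbb EN_i\le k=g/4$. By Lemma 7(a), $\mathbb EN_i\le g/2$ under $b^{(0)}$.

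**False positives cannot compensate.** Work under $b^{(0)}$. The event $E=\{\mathrm{FP}\le r/2\}$ has probability at least $1-2k/r\ge3/4$.

Fix $i$, and put $y_l=\sum_{j\in J_{il}}\tilde\beta_j$, $T=\sum_ly_l$ and $\gamma=\rho T/\sqrt g$. On $E$, at most $r/2$ of the $y_l$ are nonzero, so $\|y\|_2^2\ge2T^2/r$. Therefore
$$\kappa^2\Big\|\sum_ly_lw_{il}\Big\|^2=\kappa^2\,\frac{r\|y\|_2^2-T^2}{r-1}\ge\frac{T^2}{2s}\ge g\gamma^2 .$$
For each unselected $j\in G_i$, the coordinate of $X(\tilde\beta-b^{(0)})$ along $u_j$ is $\gamma-t$. So on $E$, the loss in the span of $\{u_j:j\in G_i\}$ and $w_{i1},\dots,w_{ir}$ is at least
$$(g-N_i)(t-\gamma)^2+g\gamma^2\ge(g-N_i)t^2/2 .$$
These spans are orthogonal for different $i$, and $\mathbb E[(g-N_i)1_E]\ge g/2-g/4$. Hence the risk is at least
$$\frac{dg\,t^2}8\gtrsim\frac{s^2\theta^2}{k\phi^2}\asymp R_*\frac s{k\phi^2}.$$
Together with Section 4.3, this proves Theorem 2. ∎

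## 5. Proof of Theorem 3

We use the hardness of Label Cover. It follows from the PCP theorem [ALMSS] and parallel repetition [R]; see [F] for the biregular form.

> For every $\varepsilon>0$ there are finite label sets $\mathcal A,\mathcal B$ for which the following is NP-hard. The input is a biregular bipartite graph $(U,V,E)$ with maps $g_e:\mathcal A\to\mathcal B$. A labelling of $U$ by $\mathcal A$ and of $V$ by $\mathcal B$ satisfies $e=(u,v)$ if $g_e$ sends the label of $u$ to that of $v$. One must distinguish YES instances, where some labelling satisfies all edges, from NO instances, where none satisfies more than $\varepsilon|E|$ edges.

We may assume that $|U|=|V|=m$ and that the graph is $D$-regular. To arrange this, take $|V|$ copies of each $u$ and $|U|$ copies of each $v$, and join all copies of adjacent vertices. Choosing one random copy of each vertex shows that the optimal fraction of satisfied edges is unchanged.

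Put $s=2m$, $\ell=40K$ and $\varepsilon=1/(4\ell^2)$. Introduce a variable $x_{w,i}$ for each vertex $w$ and each of its labels $i$. With $T_w=\sum_ix_{w,i}$, define
$$Q(x)=\sum_{w\in U\cup V}(T_w-1)^2+\frac1D\sum_{e=(u,v)}\ \sum_{j\in\mathcal B}\Big(x_{v,j}-\sum_{i:g_e(i)=j}x_{u,i}\Big)^2 .$$
In a YES instance, the indicator $b$ of a satisfying labelling is $s$-sparse and has $Q(b)=0$.

**Claim.** *In a NO instance, $\|x\|_0\le5Ks$ implies $Q(x)\ge s/(164K)$.*

Call $\{i:x_{w,i}\ne0\}$ the list of $w$. At most $m/4$ vertices have lists longer than $\ell$. Discard the edges that touch them, of which there are at most $|E|/4$.

Now label each vertex at random from its list, and arbitrarily if the list is empty. Consider a remaining edge for which $g_e(\text{list of }u)$ meets the list of $v$. It is satisfied with probability at least $\ell^{-2}$. So there are at most $\varepsilon\ell^2|E|=|E|/4$ such edges. Discard them too.

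At least $mD/2$ edges remain. For each of them, the inner sum in $Q$ is at least $\sum_jx_{v,j}^2\ge T_v^2/\ell$. Share each term $(T_v-1)^2$ equally among the $D$ edges at $v$. Since $(T-1)^2+T^2/\ell\ge1/(\ell+1)$ for all $T$,
$$Q(x)\ge\frac m{2(\ell+1)}\ge\frac s{164K}.$$
This proves the claim.

**The regression instance.** Define $X$ and $Y$, with one row per square, by
$$\|Y-Xx\|^2=\frac{1-\phi^2}2\,Q(x)+\phi^2\|x\|_2^2,$$
and put $\lambda=4\phi^2$. (Ridge rows are also used in [LMW].)

The entries can be made rational with polynomial size. Replace a square of weight $i/j$ by $ij$ squares of weight $1/j^2$. Then add zero rows until $n$ is a perfect square, so that the normalizing factor $\sqrt n$ is an integer.

The square of each variable has coefficient $2$ in $Q$. So the columns have unit norm, and clearly $\Sigma\succeq\phi^2I$.

In a YES instance, $\epsilon=Y-Xb$ vanishes on the rows that come from $Q$. Hence $\langle\epsilon,X_j\rangle=-\phi^2b_j$, so $\epsilon\in\mathcal T$. For the same reason, $\|X(x-b)\|^2\ge\frac38Q(x)$ for every $x$.

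Suppose an algorithm as in the theorem exists. Its expected loss is then at most $16\cdot10^{-5}s/K$. By Markov's inequality, with probability at least $1/2$ its output satisfies both
$$\|\tilde\beta\|_0\le s+4Ks\le5Ks\qquad\text{and}\qquad Q(\tilde\beta)\le\frac83\cdot64\cdot10^{-5}\,\frac sK<\frac s{164K}.$$
These conditions can be checked in polynomial time. By the claim, no vector satisfies both in a NO instance. Running the algorithm up to its time bound and checking them gives NP = RP. ∎

## 6. Proof of Theorem 4

We compare $\check\beta$ with $\hat\beta_S$, whose adaptive penalty is at most $\nu s$ however small its entries are. By Lemma 6,
$$\|X\hat\beta_S-f^0\|\le\sqrt R+\Lambda h\sqrt s\le\sqrt{\nu s}.$$
Let $B=\{j:b_j=0,\ |\hat\beta_j|>\nu/\lambda\}$. Lemma 6 gives $|B|\le hs\lambda/\nu\le k/2$.

Put $N=S\cup B$, $v=\check\beta-\hat\beta_S$ and $P=\|X\check\beta-f^0\|^2$. For $j\notin N$, the penalty on $\check\beta_j$ is at least $\lambda|v_j|$. Comparing objectives and then applying (5),
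$$P+\lambda\|v_{N^c}\|_1\le2\nu s+\tfrac\lambda2\|v\|_1\le2\nu s+\sqrt{R/2}\,\|Xv\|+\tfrac7{12}\lambda\|v_{N^c}\|_1 .$$
We have $R\le\nu s$ and $\|Xv\|\le\sqrt P+\sqrt{\nu s}$. Thus $P\le3\nu s+\sqrt{\nu sP}$, which gives $P\le6\nu s$. This is the prediction bound.

Let $j$ be a false positive outside $B$. The optimality conditions give $2|\langle X_j,Y-X\check\beta\rangle|=\nu/|\hat\beta_j|$. Hence
$$|\langle X_j,f^0-X\check\beta\rangle|\ge\frac\nu{2|\hat\beta_j|}-\frac\lambda4\ge\frac\nu{4|\hat\beta_j|}.$$
Let $F$ be any set of at most $s$ such indices. By the definition of $\Lambda$, Cauchy–Schwarz and Lemma 6,
$$6\Lambda^2\nu s\ge\sum_{j\in F}\langle X_j,f^0-X\check\beta\rangle^2\ge\frac{\nu^2}{16}\sum_{j\in F}\hat\beta_j^{-2}\ge\frac{\nu^2|F|^2}{16h^2s}.$$
So $|F|^2\le96k^2/400$, and $|F|<k/2$. In particular no such $F$ has $s$ elements, so we may take $F$ to be the set of all such indices. Adding $B$ gives $\mathrm{FP}(\check\beta)\le k$.

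Finally, $\check\beta-b$ is supported in a superset of $S$ of size at most $2s$. Hence $\|\check\beta-b\|_2\le(\sqrt P+\sqrt R)/\phi_{\rm sp}$ and $\|\check\beta-b\|_1\le\sqrt{2s}\,\|\check\beta-b\|_2$. ∎

## 7. Proof of Theorem 5

**The design.** We use a rank-one construction in the spirit of Example 6.1 of [GBZ]. Let $r=\lfloor s/2\rfloor\ge s/3$. The variables form three sets $A,F,B$ of sizes $r,k+1,r$. We specify $\Sigma$, which can be realized for any $n\ge p$.

The columns in $B$ are orthogonal to the others. Their Gram matrix is
$$\Sigma_B=(1-\gamma)I+\gamma\mathbf 1\mathbf 1^\top,\qquad\gamma=\frac{L-1}{r-1}\le\frac12.$$
Its largest eigenvalue is $L$ and its smallest is at least $1/2$.

On $A\cup F$, the Gram matrix is $\operatorname{diag}(D_j)-ww^\top$, where $D_j=1+w_j^2$. Here $w_j=\alpha'=1/(100\sqrt{k+1})$ on $F$ and $w_j=-\alpha$ on $A$. We choose $\alpha>0$ so that
$$\sum_jw_j^2/D_j=1-\phi^2 .$$
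Then $r\alpha^2/(1+\alpha^2)\in[1/2,1]$, so $\alpha^2\le2/r\le1$. This block has unit diagonal and lies between $\phi^2\operatorname{diag}(D_j)$ and $\operatorname{diag}(D_j)$. Its eigenvalues are therefore in $[\phi^2,2]$. This proves the claims about $\Sigma$ and $\Lambda$.

Put $\varrho=\alpha'/\alpha$, $m_A=\sum_A|w_j|/D_j$, $m_F=\sum_Fw_j/D_j$ and $\delta=\varrho\tau/64$. Direct substitution gives
$$\varrho\ge\frac{\sqrt{s/k}}{350}\ge\frac1{700},\quad\frac1{2\alpha}\le m_A\le\frac1\alpha,\quad\varrho m_F\le\frac{m_A}{5000},\quad m_F\le\frac{m_A}6,\quad\delta\ge20\lambda. \tag{8}$$

Throughout, $b=0$ on $F$ and $b=t$ on $A$, for some $t\ge2\tau$. Write $\xi_j=\langle\epsilon,X_j\rangle$, so that $|\xi_j|\le\lambda/4$.

**A scalar equation.** Let $x$ be the weighted Lasso with penalty $2\sum_j\omega_j|x_j|$. The problem separates over the two orthogonal blocks. On $A\cup F$, put $\zeta=w^\top(x-b)$ and
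$$y_j(\zeta)=D_jb_j+w_j\zeta+\xi_j .$$
Write $[y]_\omega$ for the point of $[-\omega,\omega]$ nearest to $y$. The optimality conditions say that $D_jx_j=y_j(\zeta)-[y_j(\zeta)]_{\omega_j}$. Substituting this into the definition of $\zeta$ gives
$$\phi^2\zeta=G(\zeta):=\sum_{j\in A\cup F}\frac{w_j}{D_j}\big(\xi_j-[y_j(\zeta)]_{\omega_j}\big). \tag{9}$$
The function $G$ is nonincreasing.

**The initial Lasso.** Here $\omega_j=\lambda/2$. By (8), $|G|\le\frac34\lambda(m_A+m_F)\le\lambda/\alpha$, so $|\alpha\zeta|\le\tau$. Hence $y_j(\zeta)>\lambda/2$ on $A$, and
$$G(\zeta)\ge\tfrac\lambda4m_A-\tfrac{3\lambda}4m_F\ge\frac\lambda{16\alpha}.$$
By (9), $\alpha\zeta\ge\tau/16$. On $F$ this gives $y_j(\zeta)\ge4\delta-\lambda/4$. Consequently,
$$0<\hat\beta_j\le t\ \text{ on }A,\qquad\hat\beta_j\ge\delta\ \text{ on }F. \tag{10}$$

**Part (a).** Take $t=2\tau$, and $b=\delta/2$ on $B$. The optimality conditions give $\|\Sigma_B(\hat\beta-b)_B\|_\infty\le3\lambda/4$. The matrix
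$$\Sigma_B^{-1}=(1-\gamma)^{-1}\big(I-(\gamma/L)\mathbf 1\mathbf 1^\top\big)$$
has absolute row sums at most $4$. So $|\hat\beta_j|\le\delta/2+3\lambda<\delta$ on $B$.

A threshold that keeps at most $k$ false variables removes some member of $F$. By (10), it removes all of $B$. Any refit then has prediction error at least
$$\|Xb_B\|^2=Lr\delta^2/4\gtrsim\Lambda^2\tau^2s^2/k .$$

**Part (b).** Now $\Sigma_B=I$. Take $t=\sqrt\nu$, and $b=t/2$ on $B$. The adaptive weights are $\omega_j=t^2/(2|\hat\beta_j|)$.

On $B$, the Lasso is soft thresholding, so $0<\hat\beta_j\le t/2$. Then $\omega_j\ge t>|b_j+\xi_j|$, so $\check\beta_B=0$. The prediction error is at least $r\nu/4\ge\nu s/12$.

Suppose also that $\nu\le c\tau^2(s/k)^2$. For small enough $c$, (8) gives $t\le\varrho^2\tau/256$. By (10), $\omega_j\ge t/2$ on $A$ and $\omega_j\le\varrho t/8$ on $F$.

At $\zeta_0=t/(4\alpha)$ we have $y_j(\zeta_0)\ge t/2$ on $A$. So by (8),
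$$G(\zeta_0)\ge m_A\Big(\frac t2-\frac\lambda4\Big)-m_F\Big(\frac{\varrho t}8+\frac\lambda4\Big)\ge\frac{m_At}4\ge\frac{\zeta_0}2>\phi^2\zeta_0 .$$
Since $G$ is nonincreasing, the solution of (9) satisfies $\zeta>\zeta_0$. For every $j\in F$, therefore,
$$y_j(\zeta)\ge\varrho t/4-\lambda/4>\varrho t/8\ge\omega_j .$$
So all $k+1$ variables in $F$ are selected. ∎

## References

- **[ALMSS]** S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45 (1998).
- **[AS]** K. Axiotis, M. Sviridenko. Sparse convex optimization via adaptively regularized hard thresholding. arXiv:2006.14571.
- **[BRT]** P. Bickel, Y. Ritov, A. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37 (2009).
- **[BZ]** P. Bellec, C.-H. Zhang. Second order Stein: SURE for SURE and other applications in high-dimensional inference. arXiv:1811.04121.
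- **[CG]** T. Cai, Z. Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45 (2017).
- **[CLTZ]** Z. Chen, J. Li, K. Tian, Y. Zhu. Separating oblivious and adaptive models of variable selection. arXiv:2602.16568.
- **[F]** U. Feige. A threshold of ln n for approximating set cover. *J. ACM* 45 (1998).
- **[FKT]** D. Foster, H. Karloff, J. Thaler. Variable selection is hard. *COLT* 2015.
- **[GBZ]** S. van de Geer, P. Bühlmann, S. Zhou. The adaptive and the thresholded Lasso for potentially misspecified models. arXiv:1001.5176. Numbering follows the July 2010 version.
- **[KDM]** A. Kundu, P. Drineas, M. Magdon-Ismail. Recovering PCA and sparse PCA via hybrid-$(\ell_1,\ell_2)$ sparse sampling of data elements. *JMLR* 18 (2017).
- **[LMW]** H. Lin, V. Mirrokni, D. Woodruff. The condition-number barrier in sparse least squares. arXiv:2608.02588.
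- **[P]** G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle* (1980–81).
- **[R]** R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27 (1998).
- **[RWY]** G. Raskutti, M. Wainwright, B. Yu. Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. *IEEE Trans. Inform. Theory* 57 (2011).
- **[SC]** Q. Song, G. Cheng. Optimal false discovery control of minimax estimators. arXiv:1812.10013.
- **[SSZ]** S. Shalev-Shwartz, N. Srebro, T. Zhang. Trading accuracy for sparsity in optimization problems with sparsity constraints. *SIAM J. Optim.* 20 (2010).
- **[Z]** S. Zhou. Thresholded Lasso for high dimensional variable selection. arXiv:2309.15355.
- **[Zh]** T. Zhang. Adaptive forward-backward greedy algorithm for sparse learning with linear models. *NIPS* 2008.
- **[ZWJ]** Y. Zhang, M. Wainwright, M. Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. arXiv:1402.1918.
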